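\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}

\title{An elementary proof of the Mehta--van der Kallen vanishing theorem
for Frobenius split schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Grauert--Riemenschneider vanishing can fail in characteristic $p$, but Mehta
and van der Kallen \cite{MvdK} proved it for varieties with a Frobenius
splitting adapted to the exceptional locus. They derived this from a
vanishing theorem for compatibly split ideals (see \cite[Chapter~1]{BK} for a
textbook account). This note proves that theorem by a short induction, cutting
by one function $f$ at a time and using the identity
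$(fx)^q=f^{q-1}\cdot fx^q$. Beyond the basic properties of sheaf cohomology,
the only input is the finiteness theorem \cite[3.2.1]{EGA}: \emph{the
cohomology groups of a coherent sheaf on a scheme proper over a noetherian
ring $A$ are finitely generated $A$-modules.}

The idea of playing injectivity of Frobenius against nilpotence comes from
\cite{MvdK}, as does the deduction of Theorem~\ref{special} from
Theorem~\ref{general}. The proof there uses completion, Cohen's structure
theorem, the leveling functor of Hartshorne and Speiser, a Mittag-Leffler
argument, the Artin--Rees lemma and the theorem on formal functions. None of
these is needed here. Nilpotence statements like Lemma~\ref{nil} below can
also be extracted from proper base change for sheaves with a Frobenius action
(\cite{BP}, \cite[Theorem~3.9]{Fang}), whose proof in \cite{Fang} again rests
on formal functions. What is offered as new is thus the direct proof of the
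lemma. A related reduction to one function occurs, for perfect rings, in the
proof of \cite[Lemma~3.16]{BS}.

Recall from \cite{MR} that a \emph{Frobenius splitting} of an
$\mathbb F_p$-scheme $X$ is an additive map of sheaves
$\varphi:\cO_X\to\cO_X$ with $\varphi(x^py)=x\varphi(y)$ and $\varphi(1)=1$.
It is \emph{compatible} with a closed subscheme if it maps the ideal sheaf of
that subscheme into itself.

\begin{theor}\label{general}
Consider a proper morphism $\pi:X\to Y$ of noetherian $\mathbb F_p$-schemes, a
closed subset $E\subset Y$, and a closed subscheme $D\subset X$ defined by an
ideal $\cI$. Assume that
\begin{enumerate}
\item $\pi^{-1}E\subset D$ as sets;
\item $X$ has a Frobenius splitting compatible with $D$.
\end{enumerate}
Then, for each $i\geq0$, no nonzero local section of $R^i\pi_*\cI$ is
supported in $E$. In particular, if $R^i\pi_*\cI$ is zero on $Y\setminus E$,
then $R^i\pi_*\cI=0$.
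\end{theor}

\begin{theor}[Grauert--Riemenschneider vanishing]\label{special}
Consider a proper birational morphism $\pi:X\to Y$ of varieties over a perfect
field of characteristic $p>0$, with $X$ non-singular. Assume that a section
$\sigma$ of $K_X^{-1}$ satisfies
\begin{enumerate}
\item $\sigma^{p-1}$ defines a Frobenius splitting of $X$;
\item $\sigma$ vanishes at every point of the exceptional locus of $\pi$.
\end{enumerate}
Then $R^i\pi_*K_X$ is zero in every degree $i>0$.
\end{theor}

\begin{remark}
Theorem~1.1 of \cite{MvdK} is the last assertion of Theorem~\ref{general} for
schemes of finite type over a perfect field, and Theorem~\ref{special} is
their Theorem~1.2. The extra generality takes no extra work. The splitting
serves only to make Frobenius injective on $R^i\pi_*\cI$, so this injectivity
may replace condition~2 of Theorem~\ref{general}.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{special}}
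Grant Theorem~\ref{general} for the moment. As $\sigma\neq0$, multiplication
by $\sigma$ identifies $K_X$ with the ideal $\cI$ of
$D=\operatorname{div}(\sigma)$. Let $E$ be the complement of the largest open
subset of $Y$ over which $\pi$ is an isomorphism. Then $\pi^{-1}E$ is the
exceptional locus, so it lies in $D$, and $R^i\pi_*\cI$ is zero on
$Y\setminus E$ for $i>0$.

It remains to check compatibility. Condition~1 means that $\sigma^{p-1}$
corresponds to a splitting $\varphi$ under the $F_*\cO_X$-linear duality
isomorphism $F_*(K_X^{1-p})\cong\mathcal{H}om(F_*\cO_X,\cO_X)$ of \cite{MR},
where $F$ is the absolute Frobenius. Locally write $\sigma=s\tau$ with $\tau$ a
generator of $K_X^{-1}$, so that $s$ generates $\cI$, and let $\psi$
correspond to $\tau^{p-1}$. Then $\varphi(x)=\psi(s^{p-1}x)$, and hence
$\varphi(sx)=\psi(s^px)=s\psi(x)$ lies in $\cI$. \qed

\medskip

For any ideal sheaf $\cI$ on an $\mathbb F_p$-scheme $X$, we write $F$ also for
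the additive map $x\mapsto x^p$ on $\cI$ and for the map it induces on
$H^i(X,\cI)$. It satisfies $F(fm)=f^pF(m)$ for every global function $f$. Here
and below we use that cohomology is functorial for all maps of abelian sheaves,
whether $\cO_X$-linear or not.

\begin{lemma}\label{nil}
Let $X$ be proper over a noetherian $\mathbb F_p$-algebra $A$, and let
$\cI\subset\cO_X$ be a coherent ideal. Let $f_1,\dots,f_r\in A$ be elements
whose common zeros on $X$ lie in the zero set of $\cI$. If $m\in H^i(X,\cI)$
is killed by $f_1,\dots,f_r$, then $F^em=0$ for some $e$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, the zero set of $\cI$ is all of $X$. So
$\cI$ is nilpotent, and a power of $F$ is already zero on the sheaf $\cI$.

Let $r>0$ and put $f=f_r$. Let $X'\subset X$ be the closed subscheme $f=0$, and
put $\cI'=\cI\cO_{X'}$ and $\cN=\cI\cap f\cO_X$. The maps in the exact sequence
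\[
0\longrightarrow\cN\stackrel{\iota}{\longrightarrow}\cI
\longrightarrow\cI'\longrightarrow0
\]
commute with $F$. By the induction hypothesis for $X'$, $\cI'$ and
$f_1,\dots,f_{r-1}$, some $F^a$ kills the image of $m$ in $H^i(X',\cI')$.
Therefore
\[
F^am=\iota(n)\qquad\text{for some }n\in H^i(X,\cN).
\]

Let $T\subset H^i(X,\cI)$ be the submodule of elements killed by some power of
$f$. It is finitely generated, by the finiteness theorem, so we may choose
$q=p^b>1$ with $f^{q-1}T=0$. Define a map of abelian sheaves
\[
\theta:\cN\longrightarrow\cI,\qquad \theta(fx)=fx^q
\]
for local sections $x$ of $\cO_X$ with $fx\in\cI$. This makes sense because
$x\mapsto fx^q$ is additive and $fx^q=(fx)x^{q-1}$, which is zero if $fx=0$
and lies in $\cI$ if $fx$ does.

The identity $(fx)^q=f^{q-1}\cdot fx^q$ says that $F^b\iota=f^{q-1}\theta$.
Passing to cohomology, we get
\[
F^{a+b}m=f^{q-1}\theta(n).
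\]
Since $fm=0$, the left side is killed by $f^{p^{a+b}}$. Hence $\theta(n)\in T$,
and the right side is zero by the choice of $q$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
The assertion is local on $Y$, so let $Y=\operatorname{Spec}A$. Then
$R^i\pi_*\cI$ is the sheaf associated with the $A$-module $H^i(X,\cI)$. Let
$m\in H^i(X,\cI)$ be supported in $E$, and let $f_1,\dots,f_r$ generate its
annihilator in $A$. Their common zero set on $Y$ is the support of $m$, so
their common zeros on $X$ lie in $\pi^{-1}E\subset D$. Lemma~\ref{nil} gives
$F^em=0$ for some $e$. A compatible splitting $\varphi$ restricts to an
additive left inverse of $F$ on $\cI$, and thus induces one on $H^i(X,\cI)$.
So $m=\varphi^eF^em=0$. \qed

\end{document}
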